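\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\om{\omega}
\def\w{\wedge}
\def\CE{\mathcal{E}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\hn{\hat\nabla}

\begin{document}

\title{\bf The Distance to Symplectic Flatness\\ in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The primitive Yang-Mills energy measures the failure of a connection to be symplectically flat. We determine its infimum, up to uniform constant factors, on every $SU(2)$-bundle over every closed symplectic four-manifold. The answer is an arithmetic function of the charge and of the symplectic class, and it detects whether that class is rational up to scale. On $\C^2$ the infimum grows like the $3/4$ power of the self-dual charge. As a consequence, minimizers exist on every closed symplectic four-manifold within a bounded distance of every positive charge. Infinitely many of them are irreducible and are not Yang-Mills connections.
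\end{abstract}

\tableofcontents

\section{Introduction}

An $SU(2)$-bundle over a closed connected oriented four-manifold is determined by its charge $k=-c_2$. It is easy to say how far such a bundle is from being flat. With the norm on $\mathfrak{su}(2)$ given by $\la a,b\ra=-\mathrm{tr}(ab)/8\pi^2$, the infimum of the Yang-Mills energy $\|F\|^2$ is $|k|$. The lower bound is the Chern-Weil formula, and it is approached by concentrating $|k|$ instantons at points.

Now let $(M,\om)$ be a closed connected symplectic four-manifold with a compatible metric. The curvature splits as $F=\Phi\,\om+F_p$, with $F_p$ primitive. Tseng and Zhou \cite{TZ1} call a connection \emph{symplectically flat} if $F_p=0$. They showed that such connections twist the elliptic complex of primitive forms of \cite{TY}, and that they are Yang-Mills. In \cite{TZ2} they classified them and introduced the functional below. This raises a basic question: how far is a given bundle from being symplectically flat, and is there a connection that comes closest?

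\begin{defn}
The \textbf{primitive Yang-Mills energy} of a connection $A$ is $\CE(A)=\int|F_p|^2$. Its critical points, the solutions of $d_A^*F_p=0$, are called \textbf{primitive Yang-Mills} (PYM). We write $e_M(k)$ for the infimum of $\CE$ over $SU(2)$-connections of charge $k$ on $M$, and $e_{\C^2}(k)$ for the same infimum over connections on $\C^2$ with $F\in L^2$.
\end{defn}

For $k\le0$ one has $e_M(k)=|k|$, as in Yang-Mills theory. Symplectically flat connections are self-dual, so the interesting case is $k>0$. For $\ell\in H^2(M;\Z)$, write its real image as $N(\ell)[\om]+\ell^\perp$ with $\ell^\perp\cdot[\om]=0$. Fix a norm on $H^2(M;\R)$ and set
\begin{equation}\label{defD}
D(k)=\min_{\ell\in H^2(M;\Z)}\Big(|\ell^\perp|^2+|k-\ell^2|^{1/2}\Big).
\end{equation}
Throughout, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M$, $\om$, the metric and this norm. On $\C^2$ they are absolute.

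\begin{thm}\label{main}
For all $k\ge1$ we have $e_M(k)\asymp D(k)$. In particular $e_M(k)\lesssim k^{1/4}$, and $e_M(k)=0$ exactly when the bundle is symplectically flat.
\end{thm}

For example, on $\mathbb{CP}^2$ the minimal energy is comparable to the square root of the distance from $k$ to the nearest perfect square. The local problem has a different exponent.

\begin{thm}\label{local}
For all $k\ge1$ we have $e_{\C^2}(k)\asymp k^{3/4}$. The infimum is attained for $k=1$ and for infinitely many other $k\geq1$. None of these minimizers is Yang-Mills.
\end{thm}

The gap between the exponents $1/2$ in \eqref{defD} and $3/4$ in Theorem \ref{local} makes bubbling expensive, and this leads to an existence theorem. We call a connection irreducible if its adjoint bundle has no nonzero parallel section.

\begin{thm}\label{exist}
There is a constant $j_0$ such that every $k\ge1$ lies within $j_0$ of a charge at which $e_M$ is attained by a smooth connection. For infinitely many charges, minimizers exist and all of them are irreducible PYM connections that are not Yang-Mills. If $[\om]$ is a real multiple of an integral class, these charges have positive lower density.
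\end{thm}

The closest earlier work is that of Delgado, Tseng and Zhou \cite{DTZ}, whose main question is to understand the space of PYM connections. They prove that the equation is elliptic modulo gauge, give explicit solutions that are not Yang-Mills, and observe that the self-dual BPST instanton is not PYM. They also prove a monotonicity formula as a first step towards a compactness theory. As far as we know, there was no earlier estimate of the order of $e_M(k)$ for $k>0$ and no general existence theorem for non-abelian solutions of positive charge.

Several ideas are borrowed. The direct method in Section 2 follows Sedlacek \cite{Sed} and Taubes \cite{Tau}. Theorem \ref{local} is an analogue of the Vakulenko-Kapitanskii bound in the Faddeev model \cite{VK}, where Lin and Yang \cite{LY} used sublinear growth to produce minimizers. Our lower bounds combine a refined Kato inequality (see \cite{CGH}), Maz'ya's truncation method \cite{Maz} and the merging of balls used for Ginzburg-Landau vortices \cite{San}. They are close in spirit to the rigidity estimates for incompatible fields in \cite{MSZ}.

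In Section 2 we show that the infimum always splits into a sum of attained infima. Section 3 constructs the test connections: a ball of constant curvature on $\C^2$, and a ring of monopoles on $M$. Section 4 contains the estimates for PYM connections. The three theorems are proved in Section 5. There we also show that $e_M$ detects the rationality of $[\om]$, and deduce a lower bound in all dimensions.

\section{Splitting the primitive Yang-Mills energy}

\subsection{Preliminaries: charge, gauge fixing and regularity}

Let $X$ denote either $M$ or $\C^2$. We have $\Lambda^2=\R\om\oplus\Lambda^a\oplus\Lambda^-$, where $\Lambda^a$ consists of the self-dual forms orthogonal to $\om$. Write
\[
F=\Phi\,\om+Q+F^-,\qquad F_p=Q+F^-,\qquad f=|\Phi|.
\]
The charge is $k(A)=\int\la F\w F\ra=2\|\Phi\|^2+\|Q\|^2-\|F^-\|^2$. Hence
\begin{equation}\label{CW}
|k|\le\|F\|^2\le k+2\CE,\qquad -k\le\CE,\qquad \big|2\|\Phi\|^2-k\big|\le\CE .
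\end{equation}

A unit section $n$ of the adjoint bundle splits the rank two bundle as $L\oplus L^{-1}$. There is a unique one-form $\alpha$ with values in $n^\perp$ such that $n$ is parallel for $A+\alpha$, and $|\alpha|\lesssim|\nabla n|$. The curvature of $A+\alpha$ is $G\,n$, where
\begin{equation}\label{thooft}
G=\la n,F\ra+O(|\nabla n|^2)
\end{equation}
is a closed real two-form representing $c_1(L)$. This is 't~Hooft's tensor \cite{tH}. Conversely, any closed form $G$ representing an integral class $\ell$ gives a reducible connection with curvature $G\,n$ and charge $\ell^2$.

Every class $[\beta]$ on $M$ with $[\beta]\cdot[\om]=0$ has a closed primitive representative. Indeed, $*(dJdv\w\om)=\pm\Delta v$ for functions $v$, so we can solve $(\beta+dJdv)\w\om=0$. We fix a linear choice of such representatives.

We will use Uhlenbeck's gauge fixing theorem \cite{U1,U2} (see also \cite{Riv}) in the following form. There is an $\eps_0>0$ such that, if $U$ is a ball and $\int_U|F|^2\le\eps_0$, then $U$ carries a gauge whose potential satisfies $d^*a=0$ and
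\begin{equation}\label{Uh}
\|a\|_{L^4}+\|\nabla a\|_{L^2}\lesssim\|F\|_{L^2(U)}.
\end{equation}
If $U$ is a shell $\{r<|x|<2r\}$, then \eqref{Uh} holds in some gauge on a slightly smaller shell. On $M$, balls and shells are understood to be small. We decrease $\eps_0$ when necessary.

\begin{lem}\label{reg}
A weak solution of $d_a^*F_p=0$, $d^*a=0$ on a ball, with $\|a\|_{L^4}+\|\nabla a\|_{L^2}$ small, is smooth. If $A$ is PYM and $\int_{B_r}|F|^2\le\eps_0$, then $|\nabla^iF|\lesssim r^{-2-i}$ on $B_{r/2}$ for $i=0,1,2$.
\end{lem}

\begin{proof}
The equations have the schematic form
\[
\mathcal{L}a+\nabla(a\cdot a)+a\cdot\nabla a+a\cdot a\cdot a=0,\qquad \mathcal{L}a=d^*(da)_p+dd^*a .
\]
The operator $\mathcal L$ is strongly elliptic, since $|(\xi\w a)_p|^2\ge|(\xi\w a)^-|^2=\frac12|\xi\w a|^2$. Let $\chi$ be a cutoff function. Then $b=\chi a$ solves a linear equation
\[
\mathcal{L}b+\nabla(a\cdot b)+a\cdot\nabla b+a\cdot a\cdot b\in W^{-1,3}.
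\]
As $\|a\|_{L^4}$ is small, the operator on the left is invertible from $W_0^{1,p}$ to $W^{-1,p}$ for both $p=2$ and $p=3$. So $a\in W^{1,3}_{loc}$, with an estimate. The problem is now subcritical, and bootstrapping and scaling finish the proof.
\end{proof}

\subsection{Decomposition into minimizers}

Suppose $A$ has $\delta=\int_U|F|^2\le\eps_0$ on a coordinate shell $U$. Multiplying the potential in \eqref{Uh} by cutoff functions gives two connections:
\begin{itemize}
\item $A^{in}$ on $\C^2$, equal to $A$ inside the shell and flat outside it;
\item $A^{out}$ on $X$, equal to $A$ outside the shell and flat inside it.
\end{itemize}
Both have Yang-Mills energy $O(\delta)$ on $U$. We call this \emph{cutting}. The charge of $A^{in}$ is an integer, as $A^{in}$ extends to $S^4$. Cutting along large shells shows that all charges on $\C^2$ are integers. Since $k(A)-k(A^{in})-k(A^{out})=O(\delta)$, the charge is additive under cutting.

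We always use coordinates in which $\om$ and the metric are standard at the origin. Since $\CE$ is scale invariant on $\C^2$, cutting along a shell of radius $r$ changes the total of $\CE$ by $O(\delta)$, plus $O(r\|F\|^2)$ when $X=M$.

Conversely, at arbitrarily small cost we can make a connection on $X$ flat on a tiny ball, and a connection on $\C^2$ flat outside a large ball. Shrinking the second and inserting it into the first gives
\begin{equation}\label{sub}
e_X(k+j)\le e_X(k)+e_{\C^2}(j).
\end{equation}
The anti-self-dual BPST instanton has charge $-1$ and $\CE=1$. The self-dual one has charge $1$ and $\CE=2/3$. With \eqref{CW}, it follows that
\begin{equation}\label{inst}
e_X(k+j)\le e_X(k)+|j|,\qquad e_X(k)=|k|\ \ (k\le0),\qquad e_X(k)\le\tfrac23k\ \ (k\ge0).
\end{equation}

\begin{prop}\label{split}
For every $k$ there is a decomposition $k=k'+j_1+\dots+j_m$, with $m\ge0$ and $j_i\neq0$, such that
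\begin{equation}\label{dec}
e_X(k)=e_X(k')+\sum_{i=1}^m e_{\C^2}(j_i),
\end{equation}
and every infimum on the right is attained by a smooth connection.
\end{prop}

\begin{proof}
We may assume $k\neq0$. We claim that either $e_X(k)$ is attained, or
\begin{equation}\label{step}
e_X(k)=e_X(k-j)+e_{\C^2}(j)
\end{equation}
for some $j\ne0$, with $j\ne k$ if $X=\C^2$. This suffices. The quantity $k+2e_X(k)$ is at least $|k|$ and is additive in \eqref{step}, so repeated splitting must stop.

Let $A_i$ be a minimizing sequence. Its Yang-Mills energy is bounded by \eqref{CW}. On $\C^2$, translate and dilate so that the largest Yang-Mills energy in a unit ball is $1/2$ and is attained on the ball centered at the origin. Pass to a subsequence along which the measures $|F_{A_i}|^2$ converge weakly. We will use that a connection of charge zero has $\CE\ge\frac12\|F\|^2$.

\textbf{Case 1:} the limit measure has an atom. Cut along shells that shrink slowly to the atom and whose energy tends to zero. Along a subsequence, $A_i^{in}$ has a fixed charge $j$, and its Yang-Mills energy tends to the mass of the atom. If $j=0$, then $A_i^{out}$ has charge $k$ and a definite amount less energy than $A_i$, which is impossible. So $j\neq0$, and \eqref{step} follows using \eqref{sub}. On $\C^2$ the atom has mass at most $1/2$, which forces $j=0$, so this case does not occur there.

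\textbf{Case 2:} $X=\C^2$ and some mass escapes to infinity. Cut along shells that expand slowly. Both pieces have Yang-Mills energy bounded away from zero. As in Case 1, neither can have charge zero, and we obtain \eqref{step}.

\textbf{Case 3:} there is no atom and no mass escapes. Cover $X$ by balls of energy less than $\eps_0$ and use Coulomb gauges. Along a subsequence, the potentials $a_i$ converge weakly in $W^{1,2}$ and the transition functions converge weakly in $W^{2,2}$. Comparing $A_i$ with $A_i+tb$, for $b$ smooth and supported in one ball, shows that the limit solves $d_a^*F_p=0$ weakly. By Lemma \ref{reg} the limiting potentials are smooth, and hence so are the transition functions.

The Chern-Simons forms of the $a_i$ converge as distributions, so the forms $\la F_{A_i}\w F_{A_i}\ra$ do too. Thus the limit has charge $k$. It is a minimizer by lower semicontinuity.
\end{proof}

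\section{Examples with small primitive curvature}

A field of strength $N$ has a natural length scale $\rho=N^{-1/2}$. Both of our examples are abelian outside a region of thickness $\rho$. That region is filled in by the next lemma, whose proof is a standard argument of quantitative topology \cite{Gro}.

\begin{lem}\label{cap}
Let $Y$ be a round $S^3$ of radius at least one, or the product of a circle of length at least one with the unit $S^2$. An $SU(2)$-connection on $Y$ with $|F|\le K$ extends to $Y\times[0,1]$, with curvature bounded in terms of $K$ alone, so that it is trivial near $Y\times\{1\}$.
\end{lem}

\begin{proof}
Triangulate $Y$ by simplices that are uniformly bi-Lipschitz to a standard simplex. Near each simplex, a radial gauge has bounded potential. We construct a section of the principal bundle skeleton by skeleton, with bounded covariant derivative.

At each step we must extend a Lipschitz map from the boundary of a simplex of dimension at most three to $SU(2)=S^3$. By a volume count, the image misses a ball of definite size. The map therefore has an extension with controlled Lipschitz constant.

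After smoothing the section, we have a global gauge with bounded potential $a$. For a cutoff function $\chi$ on $[0,1]$, the connection $\chi a$ has curvature $\chi F+d\chi\w a+(\chi^2-\chi)\,a\w a$, which is bounded.
\end{proof}

When we attach such a collar to the boundary of a domain, we use a gauge with no normal component. The resulting potential is Lipschitz, and it can be smoothed with an arbitrarily small change in energy.

\begin{prop}\label{drop}
For $k\ge1$ we have $e_{\C^2}(k)\lesssim k^{3/4}$.
\end{prop}

\begin{proof}
By \eqref{inst} we may assume that $k$ is large. Let $N=\sqrt k/\pi$. On the unit ball take the reducible connection with curvature $N\om\,n$. It has $F_p=0$ and $\int\la F\w F\ra=k$.

Apply Lemma \ref{cap} at scale $\rho$ to make this connection trivial outside a collar of width $\rho$. The collar has Yang-Mills energy $O(N^2\rho)=O(k^{3/4})$. So the new connection has $\CE=O(k^{3/4})$ and charge $k+O(k^{3/4})$. We correct the charge using \eqref{inst}.
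\end{proof}

Inside a strong background field, charge is cheaper still. A ring of monopoles costs energy in proportion to its length, but it changes the charge in proportion to the area it encloses.

\begin{lem}\label{ring}
There is an $R_0>0$ with the following property. Let $q\ge1$ be an integer, let $\rho=N^{-1/2}$, and let $10\rho\le R\le R_0$. Suppose that a connection $A$ on $M$ is reducible on a ball $B$ of radius $4R$, with curvature $G\,n$ and $|G-N\om|\le N/10$. Then, for all integers $j$ with $|j|\le qNR^2$,
\[
e_M\big(k(A)+j\big)\le\CE(A)+C_q\Big(|j|^{1/2}+\int_B|F_p|^2\Big).
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $q$. If $|j|\le400\pi q$, use \eqref{inst}. Otherwise, work in coordinates centered in $B$ and let $D_r$ be the disc of radius $r$ in a complex coordinate line. For $R_0$ small and $r\le R$ we have $\frac12\pi Nr^2\le\int_{D_r}G\le2\pi Nr^2$. So there is an $r\in[10\rho,R]$ with
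\[
2q\int_{D_r}G=|j|,\qquad r/\rho\lesssim|j|^{1/2}.
\]

Let $\Gamma=\partial D_r$. On $\C^2\setminus\Gamma$ choose a line bundle with connection that has degree $\pm q$ on the spheres linking $\Gamma$ and is trivial outside the ball of radius $2r$. We can arrange that its Chern form satisfies $|\beta|\lesssim\mathrm{dist}(\cdot,\Gamma)^{-2}$. To do so, use the Dirac monopole in the normal three-planes of the unit circle, extend it, and dilate by $r$. By Stokes' theorem $\int G\w\beta=\pm q\int_{D_r}G$. We choose the sign so that $2\int G\w\beta=j$.

Let $T$ be the $\rho$-neighborhood of $\Gamma$. Tensoring $L$ with this line bundle gives a connection on $M\setminus T$ whose curvature on $B\setminus T$ is $(G+\beta)n$. On $\partial T$ this curvature is $O(N)$. By Lemma \ref{cap} at scale $\rho$, the connection extends over $T$ with curvature $O(N)$. Now
\[
N^2\,\mathrm{vol}(T)+N\int_T|\beta|+\int_{B\setminus T}|\beta|^2\lesssim r/\rho .
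\]
Hence the energy $\CE$ has increased by $O(r/\rho+\int_B|F_p|^2)$, and the charge has increased by $2\int G\w\beta+O(r/\rho)=j+O(|j|^{1/2})$. We correct the charge using \eqref{inst}.
\end{proof}

\begin{prop}\label{upper}
For $k\ge1$ we have $e_M(k)\lesssim D(k)\lesssim k^{1/4}$.
\end{prop}

\begin{proof}
An integral class within bounded distance of $(k/[\om]^2)^{1/2}[\om]$ shows that $D(k)\lesssim k^{1/4}$.

Let $\ell$ realize $D(k)$, with $N=N(\ell)\ge0$, and put $j=k-\ell^2$. Then $|j|\lesssim k^{1/2}$. Let $\eta$ be the closed primitive representative of $\ell^\perp$. The reducible connection with $G=N\om+\eta$ has charge $\ell^2$ and $\CE\lesssim|\ell^\perp|^2$.

For bounded $k$ the integer $j$ is bounded, and \eqref{inst} finishes the proof. For large $k$ we have $N\asymp k^{1/2}$ and $|\eta|\lesssim k^{1/8}$. Lemma \ref{ring} then applies with $R=R_0$ and a fixed $q$.
\end{proof}

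\section{Properties of primitive Yang-Mills connections}

In this section $A$ is a PYM connection on $X$, and $E=\CE(A)$. The equation $d_A^*F_p=0$ says that $d_A(Q-F^-)=0$. Adding the Bianchi identity, we find that the self-dual form
\begin{equation}\label{S}
S=\Phi\,\om+2Q\qquad\text{satisfies}\qquad d_AS=0 .
\end{equation}
Let $\hn$ be the connection on $\R\om\oplus\Lambda^a$, coupled to $A$, obtained by projecting the Levi-Civita connection to the two summands. Thus $\hn\om=0$. Put
\[
W=|S|/\sqrt2=(f^2+2|Q|^2)^{1/2},\qquad
w=\begin{cases}(1+W^2)^{1/2}&\text{on }M,\\ W&\text{on }\C^2.\end{cases}
\]
Let $\mu$ be the measure with density $|F_p|^2+|\hn S|^2/w$, where the second term is omitted on $\{w=0\}$.

\begin{prop}\label{kato}
We have $\mu(X)\lesssim E$. On $M$, for every $t\ge1$, the section $\nu=\Phi/\max(f,t)$ satisfies $\|\nabla\nu\|^2\lesssim E/t$.
\end{prop}

\begin{proof}
Let $\mathcal{W}=\nabla^*\nabla+\mathcal R$ be the Weitzenb\"ock operator on self-dual forms, where $\mathcal R$ is a symmetric endomorphism built from the Riemann curvature. Then $\mathcal W\om=0$. By \eqref{S}, $\mathcal WS$ is a bilinear expression in $F^+$ and $S$, formed from the cross product on $\Lambda^+$ and the Lie bracket. So its $\om$-component is $O(|Q|^2)$ and its $\Lambda^a$-component is $O(f|Q|)$.

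Next, $\mathcal W(\Phi\om)=(\nabla^*\nabla\Phi)\om-2\sum_i\nabla_i\Phi\,\nabla_i\om$, and $\nabla_i\om\in\Lambda^a$. Green's identity, together with $\la Q,\om\ra=0$, gives $\la\mathcal WQ,\om\ra=2\,\mathrm{div}\la Q,\nabla\om\ra$. The difference $\nabla-\hn$ exchanges the two summands, so the $\Lambda^a$-component of $\mathcal WQ$ is $\hn^*\hn Q+O(|Q|)$. Altogether,
\begin{align}
\nabla^*\nabla\Phi&=O(|Q|^2)-2\,\mathrm{div}\la Q,\nabla\om\ra,\label{eqPhi}\\
\hn^*\hn Q&=O(f|Q|)+O(|\nabla\Phi|+|Q|).\label{eqQ}
\end{align}
The last term in each line is absent on $\C^2$.

Write $\hn S=\xi\otimes S/|S|+Z$, with $Z$ orthogonal to $T^*X\otimes S$. Where $S=0$, put $Z=\hn S$. Since $d_AS=0$ and $d\om=0$, the alternation of $\hn S$ is $O(|Q|)$. Since $S$ is self-dual, $|\xi\w S|=|\xi||S|/\sqrt2$. These two facts give the refined Kato inequality
\begin{equation}\label{rk}
|\hn S|^2\lesssim|Z|^2+|Q|^2,
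\end{equation}
where again the last term is absent on $\C^2$.

On $M$, pair \eqref{eqPhi}--\eqref{eqQ} with $S/w$ and integrate. Pointwise we have $\la\hn S,\hn(S/w)\ra\ge|Z|^2/w$ and $|\hn(S/w)|\lesssim|\hn S|/w$. Therefore
\[
\int\frac{|Z|^2}{w}\lesssim\int|Q|^2+\int\frac{|Q||\hn S|}{w}.
\]
Since $w\ge1$, inequality \eqref{rk} and Cauchy-Schwarz give $\int|\hn S|^2/w\lesssim E$.

On $\C^2$, use instead the test section $\chi_RS/w_\delta$. Here $w_\delta=(\delta^2+W^2)^{1/2}$ and $\chi_R$ is a cutoff function at radius $R$. The extra term is a multiple of $\int(w_\delta-\delta)\Delta\chi_R$. It tends to zero as $R\to\infty$, because $0\le w_\delta-\delta\le W\in L^2$ and $\|\Delta\chi_R\|_{L^2}$ is independent of $R$. Now let $\delta\to0$.

Finally, pair \eqref{eqPhi} with $\nu$. Pointwise $\la\nabla\Phi,\nabla\nu\ra\ge t|\nabla\nu|^2$, and so $t\|\nabla\nu\|^2\lesssim E+E^{1/2}\|\nabla\nu\|$. This proves the second claim.
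\end{proof}

The exponent $4/3$ enters through the next estimate. For $t>0$, choose a smooth function $h_t$ such that $h_t(0)=0$, $0\le h_t'\le1$ and $|h_t''|\lesssim1/t$, with $h_t'=1$ on $[t/2,2t]$ and $h_t'=0$ outside $[t/4,4t]$.

\begin{lem}\label{level}
Let $m_t=\mu(\{t/4\le W\le4t\})$, and assume $t\ge1$ if $X=M$. Then
\[
\|h_t(W)-c\|^2_{L^2}\lesssim m_t+m_t^{4/3},
\]
where $c=0$ on $\C^2$ and $c$ is the mean of $h_t(W)$ on $M$.
\end{lem}

\begin{proof}
Put $\varphi=h_t'(W)/W$. We have $W\,dW=\la\Phi,d_A\Phi\ra+2\la Q,\hn Q\ra$. Pairing $d_AS=0$ with $\varphi\Phi$ therefore gives
\[
d\,h_t(W)\w\om=dV+\gamma,
\]
where
\[
V=-2\la\varphi\Phi,Q\ra,\qquad\gamma=2\la d_A(\varphi\Phi)\w Q\ra+2\varphi\la Q,\hn Q\ra\w\om .
\]
Both forms are supported in $\{t/4\le W\le4t\}$. There we have $w\lesssim t$, $|V|\lesssim|Q|$ and $|\gamma|\lesssim|Q||\hn S|/t$. Hence
\[
\|V\|_{L^2}^2\lesssim m_t,\qquad\|\gamma\|_{L^1}\lesssim t^{-1/2}m_t .
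\]

Wedging with $\om$ is an isomorphism from one-forms to three-forms. Invert it, apply $d^*$, and invert the Laplacian. This yields $h_t(W)-c=v_1+v_2$, where $v_1$ is an operator of order $0$ applied to $V$ and $v_2$ is an operator of order $-1$ applied to $\gamma$. On $\C^2$ there is no additional harmonic term, because $h_t(W)\in L^2$. So $\|v_1\|_{L^2}\lesssim\|V\|_{L^2}$, and the weak-type estimate for the Riesz potential gives
\[
\mathrm{vol}\{|v_2|>s\}\lesssim(\|\gamma\|_{L^1}/s)^{4/3}.
\]
Since $|h_t(W)-c|\le4t$, integrating the distribution function over $0<s<4t$ gives
\[
\|h_t(W)-c\|^2\lesssim\|V\|^2_{L^2}+t^{2/3}\|\gamma\|_{L^1}^{4/3}\lesssim m_t+m_t^{4/3}.\qedhere
\]
\end{proof}

\section{Calculation of the minimal energy}

\subsection{Local energies}

\begin{proof}[Proof of Theorem \ref{local}]
The upper bound is Proposition \ref{drop}. For the lower bound, first let $A$ be PYM on $\C^2$, with charge $k\ge1$ and energy $E$. Since $h_t(W)\ge t/2$ where $W\ge t$, Lemma \ref{level} gives
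\[
t^2\,\mathrm{vol}\{W\ge t\}\lesssim m_t+m_t^{4/3}.
\]
Sum over $t\in2^{\Z}$. By Proposition \ref{kato} we have $\sum_tm_t\lesssim E$, so
\[
k\le2\|W\|^2\lesssim E+E^{4/3}.
\]
As $k\ge1$, this means $E\gtrsim k^{3/4}$. With \eqref{inst}, we see that $e_{\C^2}(j)\gtrsim|j|^{3/4}$ whenever the infimum is attained. Proposition \ref{split} and the subadditivity of $|j|^{3/4}$ extend this to all $j$.

Any nontrivial splitting of $k=1$ contains a negative charge, which costs at least $1$. Since $e_{\C^2}(1)\le2/3$, the infimum is attained at $k=1$. If it were attained at only finitely many positive charges, then \eqref{dec} would force linear growth of $e_{\C^2}(k)$, contrary to Proposition \ref{drop}.

Finally, a connection that is both PYM and Yang-Mills has $d_A^*(\Phi\om)=0$, so $\Phi$ is parallel. On $\C^2$ this forces $\Phi=0$, and then $k\le\CE$ by \eqref{CW}. This contradicts \eqref{inst} for a minimizer with $k\ge1$.
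\end{proof}

\subsection{Global energies and relation to line bundles}

We first show that a PYM connection of small energy is nearly symplectically flat outside a small set.

\begin{lem}\label{good}
Fix a small $\eta>0$ and a constant $K$. Let $A$ be PYM on $M$ with energy $E\le Kk^{1/4}$, where the charge $k$ is large in terms of $\eta$ and $K$. Then there is an $N\asymp k^{1/2}$ such that, with $\rho=N^{-1/2}$, the following hold.
\begin{enumerate}
\item The mean $\bar f$ of $f$ is $(1+o(1))N$ as $k\to\infty$, and $\|f-\bar f\|^2\lesssim E+E^2$.
\item There are finitely many balls, of radii $s_i\ge\rho$ with $\sum_i(s_i/\rho)^{3/2}\lesssim E$, outside of which
\begin{equation}\label{pt}
|f-N|+|F_p|+\rho|\nabla\Phi|\le\eta N .
\end{equation}
\end{enumerate}
The implied constants may depend on $\eta$ but not on $K$.
\end{lem}

\begin{proof}
Let $u=w^{1/2}$, and define $N^{1/2}$ to be the mean of $u$. The measure $|\nabla u|^2$ is bounded by a multiple of $\mu$. By Proposition \ref{kato} and the Sobolev inequality,
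\begin{equation}\label{sob}
\int_M(u-N^{1/2})^4\lesssim E^2 .
\end{equation}
By \eqref{CW}, $\int u^4=k/2+O(1+E)$. Hence $N^2\asymp k$. Since $|w-f|\lesssim1+|Q|$, estimate \eqref{sob} also gives $\|f-N\|=o(N)$.

The function $W-h_N(W)$ equals a constant $c_1$ where $N/2\le W\le2N$. Elsewhere it differs from $c_1$ by $O(W+N)=O((u-N^{1/2})^2)$. So Lemma \ref{level} and \eqref{sob} show that $W$ is within $O((E+E^2)^{1/2})$ of a constant in $L^2$. As $|W-f|\lesssim|Q|$, this proves (1).

For (2), let $\eps>0$ be small. Call a point $x$ \emph{good} if
\[
\mu(B(x,s))\le\eps(s/\rho)^{3/2}\qquad\text{for all }s\ge\rho .
\]
By Vitali's lemma, the other points are covered by balls with $s_i\ge\rho$ and $\sum(s_i/\rho)^{3/2}\lesssim E/\eps$. It remains to prove \eqref{pt} at a good point $x$.

By the Poincar\'e inequality, the means of $u$ over $B(x,s)$ and $B(x,2s)$ differ by $O(\eps^{1/2}\rho^{-3/4}s^{-1/4})$. Sum this over dyadic $s$ from $\rho$ up to a fixed radius. At that radius the mean differs from $N^{1/2}$ by $O(E^{1/2})=o(1/\rho)$. With the Sobolev inequality on $B(x,\rho)$, we obtain, for $k$ large,
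\[
\|u-N^{1/2}\|_{L^4(B(x,\rho))}\lesssim\eps^{1/2}.
\]
Since $|F|^2\lesssim u^4+|F_p|^2$, it follows that $\int_{B(x,\theta\rho)}|F|^2\lesssim\theta^4+\eps$ for $0<\theta<1$. Fix $\theta$ small enough that Lemma \ref{reg} applies for all small $\eps$.

On $B(x,\theta\rho/2)$ we then have $w\lesssim N$. The three functions $|f-N|$, $|F_p|$ and $\rho|\nabla\Phi|$ have Lipschitz constants $O(N/\rho)$ and $L^2$ norms $O(\eps^{1/2})$ on this ball. If $\eps$ is small in terms of $\eta$, this gives \eqref{pt} at $x$.
\end{proof}

We fix $\eta\le1/10$ so small that, wherever \eqref{pt} holds, the form $G$ in \eqref{thooft} associated with $n=\Phi/f$ satisfies $|G-N\om|\le N/10$.

\begin{prop}\label{rigid}
There is a $c_0>0$ such that, if $A$ is PYM on $M$ with large charge $k$ and energy $E\le c_0k^{1/4}$, then some $\ell\in H^2(M;\Z)$ satisfies
\[
|\ell^\perp|^2\lesssim E,\qquad|k-\ell^2|\lesssim E+E^2 .
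\]
\end{prop}

\begin{proof}
\textbf{Step 1:} construction of $\ell$. Enlarge the radius of each ball of Lemma \ref{good} by $\rho$. Whenever two of the closed balls meet, replace them by one ball that contains both and whose radius is the sum of their radii. We end with disjoint balls $B(x_a,r_a)$ such that
\[
\sum_ar_a\lesssim E\rho\lesssim c_0 .
\]
For $c_0$ small, these radii are well below the injectivity radius. Moreover, \eqref{pt} holds outside the closed balls $\bar B(x_a,r_a-\rho)$.

On the complement of these smaller balls, $n=\Phi/f$ defines a line bundle $L$ with Chern form $G$. As $H^2(S^3;\Z)=0$, the bundle $L$ extends over $M$. Its connection extends without change outside the balls $B(x_a,r_a-\rho/2)$. Let $\ell=c_1(L)$.

\textbf{Step 2:} the periods of $\ell$. Put $t=N/2$ and $\nu=\Phi/\max(f,t)$. Consider the Lipschitz two-form on $M$ given by
\begin{equation}\label{H}
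H=\la\nu,F\ra+\frac{(t^2-f^2)_+}{2t}\,\om=\Big(f+\frac{(t-f)_+^2}{2t}\Big)\om+\la\nu,F_p\ra .
\end{equation}
We have $\la d_A\nu,\Phi\ra=-d\big((t^2-f^2)_+/2t\big)$. So the Bianchi identity gives $dH=\la d_A\nu\w F_p\ra$. By Proposition \ref{kato},
\begin{equation}\label{dH}
\|\nabla\nu\|^2\lesssim E/N,\qquad\|dH\|_{L^1}\lesssim E\rho .
\end{equation}

Let $\beta$ be a closed two-form with $|\beta|\lesssim1$. On each ball $B(x_a,r_a)$ it has a primitive of size $O(r_a)$. Cut these primitives off in the outer collars of width $\rho/2$, and add them up. We obtain a one-form $\lambda$ on $M$ such that $\beta'=\beta-d\lambda$ vanishes on each $B(x_a,r_a-\rho/2)$, and
\[
|\lambda|\lesssim E\rho,\qquad|\beta'|\lesssim1+E .
\]
Then $\ell\cdot[\beta]=\int G\w\beta'$. On the support of $\beta'$ we have $\nu=n$, and so $G-H=O(|\nabla\nu|^2)$ by \eqref{thooft}. Using \eqref{dH}, we conclude that
\begin{equation}\label{per}
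\Big|\ell\cdot[\beta]-\int H\w\beta\Big|\le\Big|\int(G-H)\w\beta'\Big|+\Big|\int dH\w\lambda\Big|\lesssim\frac{E+E^2}{N}.
\end{equation}

\textbf{Step 3:} conclusion. If $\beta$ is primitive, then \eqref{H} shows that $\int H\w\beta=O(E^{1/2})$. Since $E\lesssim N^{1/2}$, the error in \eqref{per} is also $O(E^{1/2})$. The cup product is nondegenerate on $[\om]^\perp$, so $|\ell^\perp|^2\lesssim E$.

Now take $\beta=\om$, and write $v=\mathrm{vol}(M)$, so that $[\om]^2=2v$. For $k$ large we have $(t-f)_+\le|f-\bar f|$. So \eqref{H}, \eqref{per} and Lemma \ref{good}(1) give
\[
\ell\cdot[\om]=2v\bar f+O\big((E+E^2)/N\big).
\]
Therefore
\[
\ell^2=\frac{(\ell\cdot[\om])^2}{2v}+O(|\ell^\perp|^2)=2v\bar f^{\,2}+O(E+E^2).
\]
On the other hand, \eqref{CW} and Lemma \ref{good}(1) give
\[
k=2\|f\|^2+O(E)=2v\bar f^{\,2}+O(E+E^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Proposition \ref{upper}. We first prove $D(k)\lesssim e_M(k)$ for every integer $k$ at which the infimum $E=e_M(k)$ is attained.

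\textbf{Case 1:} $k\le0$. Taking $\ell=0$ gives $D(k)\le|k|^{1/2}\le E$.

\textbf{Case 2:} $k\ge1$ and $E\ge c_0k^{1/4}$. The claim follows from $D(k)\lesssim k^{1/4}$.

\textbf{Case 3:} $k$ is large and $E\le c_0k^{1/4}$. Take $\ell$ from Proposition \ref{rigid}. If $E$ is below a small constant, then the integer $k-\ell^2$ vanishes. Otherwise $|k-\ell^2|^{1/2}\lesssim E$. In both cases $D(k)\lesssim E$.

\textbf{Case 4:} $k$ is one of the finitely many remaining positive charges. We only need that $E=0$ implies $D(k)=0$. If $F_p=0$, then $\Phi$ is parallel by the Bianchi identity, and it is nonzero by \eqref{CW}. So $f\om$ represents an integral class $\ell$ with $\ell^\perp=0$ and $\ell^2=k$.

For a general $k$, use the decomposition of Proposition \ref{split}. By Theorem \ref{local} and \eqref{inst},
\[
D(k)\le D(k')+\sum_i|j_i|^{1/2}\lesssim e_M(k')+\sum_ie_{\C^2}(j_i)=e_M(k).
\]
Finally, if $D(k)=0$, then the reducible connection with $G=N(\ell)\om$ is symplectically flat of charge $k$.
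\end{proof}

\subsection{Existence of minimizers}

\begin{proof}[Proof of Theorem \ref{exist}]
\textbf{Step 1:} bounded loss of charge. Since $e_M(0)$ is attained, we may assume that $k$ is large. Take the decomposition \eqref{dec}, and put $j=k-k'$. By Theorem \ref{local} and \eqref{inst},
\begin{equation}\label{cost}
e_M(k)\ge e_M(k')+c\,|j|^{3/4}
\end{equation}
for some $c>0$. Since $e_M(k)\lesssim k^{1/4}$, we have $|j|\lesssim k^{1/3}$ and $k'\asymp k$. Let $A$ be a minimizer of charge $k'$. Its energy is $E\lesssim k^{1/4}$, so Lemma \ref{good} applies to it. We will insert a monopole ring into $A$.

Put $R=\max(|j|^{1/2},10)\rho$, so that $R\lesssim N^{-1/6}$. Consider the centers $x$ for which $B(x,8R)$ meets one of the balls of Lemma \ref{good}, or for which $\mu(B(x,8R))>1$. There are $O(E)$ such balls, so these centers fill a volume at most a constant times
\[
\sum_is_i^4+ER^4\lesssim\rho^4E^{8/3}+ER^4\lesssim N^{-1/6}.
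\]
Hence there is a ball $B'=B(x,8R)$ on which \eqref{pt} holds and for which $\mu(B')\le1$.

On $B'$ let $n=\Phi/f$, and let $\alpha$ be the one-form that makes $n$ parallel. Take a cutoff function $\chi$ supported in $B'$ and equal to one on $B(x,4R)$. The component of $F$ orthogonal to $n$ is $O(|F_p|)$, and so $d_A\alpha=O(|F_p|+|\alpha|^2)$. The curvature of $A+\chi\alpha$ therefore differs from $F$ by $O(|F_p|+|\alpha|/R+|\alpha|^2)$. Also $|\alpha|\lesssim|\nabla\Phi|/N\lesssim1/\rho$ and $w\lesssim N$ on $B'$. Thus
\[
\int_{B'}\Big(|F_p|^2+\frac{|\alpha|^2}{R^2}+|\alpha|^4\Big)\lesssim\int_{B'}\Big(|F_p|^2+\frac{|\nabla\Phi|^2}{N}\Big)\lesssim\mu(B')\le1 .
\]
So $A+\chi\alpha$ has energy $E+O(1)$, of which $O(1)$ lies in $B'$. It satisfies the hypotheses of Lemma \ref{ring} with $q=1$. That lemma gives
\[
e_M(k)\le e_M(k')+C\big(1+|j|^{1/2}\big).
\]
Comparison with \eqref{cost} shows that $|j|\le j_0$ for a constant $j_0$.

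\textbf{Step 2:} irreducibility. A reducible connection has curvature $G\,n$, where $G$ represents an integral class $\ell$. Pairing $G$ with closed primitive forms shows that
\begin{equation}\label{red}
k=\ell^2,\qquad|\ell^\perp|^2\lesssim\CE .
\end{equation}

Suppose first that $[\om]$ is a real multiple of an integral class. Then the values $N(\ell)$ form a discrete subgroup of $\R$. By \eqref{red}, the charge $k$ of a reducible minimizer is within $O(k^{1/4})$ of a number $N(\ell)^2[\om]^2$. There are only $O(K^{3/4})$ such charges in $[1,K]$. By Step 1, the attained charges with only irreducible minimizers therefore have positive lower density.

In general, choose integral classes $\ell_i$ with $|\ell_i^\perp|\lesssim1$ and $N(\ell_i)\to\infty$, and fix a large integer $J$. By Step 1 there are attained charges $k_i=\ell_i^2+J+O(1)$, and Theorem \ref{main} gives $e_M(k_i)\lesssim J^{1/2}$. Suppose that infinitely many $k_i$ have a reducible minimizer, with class $\ell_i'$ and $N(\ell_i')\ge0$. By \eqref{red},
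\[
\big(N(\ell_i')^2-N(\ell_i)^2\big)[\om]^2=J+O(J^{1/2}).
\]
For $J$ large the right side is positive, and it is bounded in $i$. So $N(\ell_i'-\ell_i)$ is positive and tends to zero. But the integral classes $\ell_i'-\ell_i$ are bounded, so they take only finitely many values. This is a contradiction.

\textbf{Step 3:} the minimizers are not Yang-Mills. If a PYM connection is Yang-Mills, then $\Phi$ is parallel. For a minimizer of positive charge we have $\CE<k$ by \eqref{inst}, and so $\Phi\ne0$ by \eqref{CW}. Such a connection is reducible.
\end{proof}

\subsection{Rationality and higher dimensions}

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item The class $[\om]$ is a real multiple of an integral class.
\item The positive values of $e_M(k)$, for $k\ge1$, are bounded away from zero.
\item $\limsup_{k\to\infty}k^{-1/4}e_M(k)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
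By Theorem \ref{main} we may replace $e_M$ by $D$.

Assume (1). The classes $\ell^\perp$ then form a lattice, which gives (2). The values $N(\ell)$ form a discrete subgroup of $\R$. Choose large $k$ such that $(k/[\om]^2)^{1/2}$ stays a fixed distance from this subgroup. Then $|k-\ell^2|+|\ell^\perp|^2\gtrsim k^{1/2}$ for every $\ell$, which gives (3).

If (1) fails, then $D(k)>0$ for all $k\ge1$. Dirichlet's approximation theorem gives classes with $\ell^2\ge1$ and $|\ell^\perp|$ arbitrarily small, so (2) fails. Also, the values $N(\ell)$ are dense in $\R$. Given $\delta>0$ and $s\in\R$, start from an integral class nearest to $s[\om]$ and correct it by one of finitely many classes depending only on $\delta$. This gives an $\ell$ with $|N(\ell)-s|\le\delta$ and $|\ell^\perp|\le C_\delta$. Taking $s=(k/[\om]^2)^{1/2}$ shows that $\limsup k^{-1/4}D(k)\lesssim\delta^{1/2}$. So (3) fails.
\end{proof}

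\begin{cor}
Let $Y$ be a closed symplectic manifold of any dimension with a compatible metric, and let $M\subset Y$ be a closed connected symplectic submanifold of dimension four. There is a $c>0$ such that every $SU(2)$-connection on $Y$ with $k=-c_2[M]\ge1$ satisfies $\int_Y|F_p|^2\ge c\,D(k)$.
\end{cor}

\begin{proof}
Choose functions $H_1,\dots,H_m$ whose Hamiltonian vector fields span $TY$ along $M$. Let $\phi_y$ be the time-one flow of $\sum y_iH_i$. The map $(y,x)\mapsto\phi_y(x)$, for $x\in M$ and $|y|$ small, is a submersion to $Y$. Since $\phi_y$ preserves $\om$, the connection $\phi_y^*A|_M$ has primitive curvature bounded by a constant times $|F_p|\circ\phi_y$. Apply Theorem \ref{main} to it and integrate over $y$.
\end{proof}

\begin{rmk}
The implied constants in Theorems \ref{main} and \ref{local} are not determined here. We also do not know whether a minimizer exists for every large charge, or whether there is an analogue of the upper bound in Theorem \ref{main} above dimension four.
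\end{rmk}

\end{document}
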